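\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\epsilon}{\varepsilon}

\title{Survival and critical behavior of populations\\ with general ancestral memory}
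\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider multi-type populations in which an individual reproduces according to the type of a randomly chosen forebear. The mean reproduction matrix is any positive matrix, and the law of the chosen generation is subject only to a mild regularity condition. We show that the effect of memory on the survival threshold is determined, up to constant factors, by a single number: the probability that two individuals choose the same generation. How far back they look is irrelevant at this level, but it becomes decisive at criticality. For a memory fading over $n^a$ generations at time $n$, the critical population dies out if $a<2/3$ and may survive if $a>2/3$. In the second case we find the lifetime of slightly subcritical populations, with the exact constant. For uniform memory at distance $\beta$ from criticality, it is $\exp\big((\pi+o(1))\sqrt{2\chi/\beta}\big)$ for an explicit $\chi$.
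\end{abstract}

\section{Introduction}

Does a population benefit from remembering its past, and by how much? This question lies behind a series of works by Bertoin, partly with Mallein, each devoted to one particular way of remembering. We answer it here for survival, and for a large class of memories at once. We then describe the border between survival and extinction. Let us first recall the dynamics without memory, and next explain how memory enters.

Types belong to a finite set $S$. To each $s\in S$ is attached a law $p(s,\cdot)$ on $\N^S$ for the numbers of children of the different types, and $R(s,s')$ denotes the mean number of children of type $s'$ under $p(s,\cdot)$. We assume throughout that these laws have finite second moments, that the entries of $R$ are positive, and that its row sums are not all equal.\footnote{When they are all equal, memory has no effect on the mean size of the population.} If every individual uses the law attached to its own type, we get a multi-type branching process. It survives with positive probability exactly when the Perron eigenvalue $r$ of $R$ exceeds $1$; see \cite[Chapter V]{AN}.

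A \emph{memory} is a matrix $A=(A(n,j))_{n,j\geq0}$ whose row $n\geq1$ is a probability measure on $\{0,\ldots,n-1\}$, and whose row $0$ vanishes. Consider an individual at generation $n-1$ with ancestral types $(s_0,\ldots,s_{n-1})$, the last one being its own. Independently of the others, it activates the generation $j$ with probability $A(n,j)$, and begets children according to $p(s_j,\cdot)$. The activated type thus has the law
\[
L_n=\sum_{j<n}A(n,j)\,\delta_{s_j}.
\]
We write $\Z_n$ for the population at generation $n$, and $\P_s$ for the law of the process started from one ancestor of type $s$.

Two memories have been studied. The first is the uniform one, $A(n,j)=1/n$. Bertoin \cite{B26} obtained sharp asymptotics for $\E_s(|\Z_n|)$ when $R$ has rank one, and pointed out that the general model seems hard to analyze. His work builds on the reinforced Galton--Watson processes of Bertoin and Mallein \cite{BM1,BM2,BM3}, which correspond to another special form of $R$, and for which \cite{BM2,BM3} give sufficient conditions for survival. Large deviations along a single line of descent go back to \cite{BW,BWZ}. The second is the stationary memory of \cite{B25}, where the lag $n-j$ has a fixed law. That model is not explicitly solvable, but its mean size is known to grow at least as fast as without memory.

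To present our results, we introduce the \emph{collision probability}
\[
\alpha_n=\sum_{j<n}A(n,j)^2
\]
that two individuals activate the same generation, and the constant\footnote{Measures on $S$ are row vectors, functions are column vectors, and $\one$ is the constant function. For a positive measure $\nu$ of any mass, $H(\eta\|\nu)=\sum_s\eta(s)\log(\eta(s)/\nu(s))$.}
\begin{equation}\label{E:gamma}
\gamma=\max\{-H(\eta\|\eta R):\eta\text{ a probability measure on }S\}.
\end{equation}
For reinforced Galton--Watson processes, the functional in \eqref{E:gamma} is the one behind the sufficient condition for survival in \cite{BM3}.

We attach to every regular memory a \emph{survival exponent} $\kappa$. Survival is possible if $\kappa>0$ and impossible if $\kappa<0$, and multiplying $R$ by $\e^{-\beta}$ lowers $\kappa$ by $\beta$. Without memory, $\kappa=\log r$. Our main result, Theorem \ref{TM}, states that if $\alpha$ denotes the Ces\`aro limit of $(\alpha_n)$, then
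\begin{equation}\label{E:intro}
\kappa-\log r\asymp1-\alpha\qquad\text{and}\qquad\gamma-\kappa\asymp\alpha,
\end{equation}
\emph{with constants that do not depend on the memory}. What helps a population is therefore the randomness of its recall, and not its depth. Always activating the generation $\lfloor n/2\rfloor$ leaves the threshold unchanged, whereas tossing a coin between the last two generations moves it strictly. All regular memories with $\alpha=0$, and only these, have the survival exponent $\gamma$.

Depth reappears at criticality. In Theorem \ref{TC} we take $\gamma=0$ and a memory that fades over $n^a$ generations. The population dies out if $a<2/3$, but it survives with positive probability if $a>2/3$. In the latter case, killing a small fraction $\beta$ of the newborns makes extinction certain, and we determine how long it takes. For instance, with the uniform memory of \cite{B26} and $\lceil1/\beta\rceil$ ancestors, the extinction time $\zeta$ satisfies
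\begin{equation}\label{E:introcrit}
\sqrt\beta\,\log\zeta\longrightarrow\pi\sqrt{2\chi}\qquad\text{in probability as }\beta\to0+,
\end{equation}
with $\chi$ given in \eqref{E:chi} below. Before dying, the population reaches a size which is doubly exponential in $\beta^{-1/2}$. The form of \eqref{E:introcrit} recalls the Brunet--Derrida asymptotics for killed branching random walks \cite{BD,GHS}. There, however, it is the probability of survival which is exponential in $\beta^{-1/2}$, and the lifetime plays no such role.

Theorem \ref{TM} is stated and proved in Section 2. We first reduce survival to an entropy problem for a single random line of descent, by adapting the flow method of Lyons \cite{L90,L92}. The central step is Proposition \ref{P:key}, which shows that no line of descent can avoid paying for collisions. It holds at each generation and for every memory, and this allows us to use it again in Section 3, which deals with the critical regime.

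\section{Main result}

For $j<n$, set $d_n(j)=\sum_{m\leq n}A(m,j)$. This is the mean number of activations of generation $j$ during the first $n$ steps. These numbers add up to $n$, so
\[
D_n(x)=d_n(\lfloor nx\rfloor),\qquad0\leq x<1,
\]
is a probability density. We call the memory \emph{regular} if $D_n$ converges in $L^1([0,1))$ to some $D$, and $(\alpha_1+\cdots+\alpha_n)/n$ converges to some $\alpha$. By Scheff\'e's lemma, pointwise convergence of $D_n$ to a probability density suffices. Here are some examples.
\begin{itemize}
\item The uniform memory has $D(x)=\log(1/x)$ and $\alpha=0$.
\item Given any law $\tau$ on the positive integers, let $A(n,j)=\tau(n-j)$ for $j\geq1$, and give the remaining mass to $j=0$. Then $D\equiv1$ and $\alpha=\sum_k\tau(k)^2$.
\item If $A(n,\lfloor n/2\rfloor)=1$, then $D$ is uniform on $[0,1/2]$ and $\alpha=1$.
\item Activating a uniform generation with probability $q$, and the last one otherwise, gives $D(x)=1-q+q\log(1/x)$ and $\alpha=(1-q)^2$.
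\end{itemize}

The mean number of individuals at generation $n$ with ancestral types $\s=(s_0,\ldots,s_n)$ is, under $\P_{s_0}$,
\[
W(\s)=\prod_{m=1}^n(L_mR)(s_m).
\]
A \emph{lineage law} is any probability measure $\Q$ on $S^\N$. We write $\EE$ for its expectation, $\eta_m$ for the conditional law of $s_m$ given $s_0,\ldots,s_{m-1}$, and
\[
V_n=\sum_{m=1}^n\log\frac{(L_mR)(s_m)}{\eta_m(s_m)}.
\]
When $s_0$ is deterministic, $V_n=\log(W(\s)/\Q(\s))$, where $\Q(\s)$ is the mass of the cylinder defined by $\s$. The survival exponent is
\[
\kappa=\sup\Big\{t\in\R:\ \Q\big(\liminf_{n\to\infty}V_n/n>t\big)>0\text{ for some lineage law }\Q\Big\}.
\]
It depends only on $A$ and $R$.

\begin{theorem}\label{TM}
\begin{enumerate}
\item[(i)] Let the memory be regular and $s\in S$. If $\kappa<0$, then the population dies out $\P_s$-a.s. If $\kappa>0$, then for every $t<\kappa$, with positive $\P_s$-probability, $|\Z_n|\geq\e^{tn}$ for all large $n$.
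\item[(ii)] There are constants $0<c<C<\infty$, depending only on $R$, such that for every regular memory,
\[
c(1-\alpha)\leq\kappa-\log r\leq C(1-\alpha)\qquad\text{and}\qquad c\,\alpha\leq\gamma-\kappa\leq C\alpha.
\]
\end{enumerate}
\end{theorem}

In this section, $c$ and $C$ are positive constants that may change from line to line and, unless otherwise stated, depend only on $R$. We write $|\cdot|$ for the Euclidean norm, and $\Var_\eta(g)$ for the variance of $g$ under $\eta$. The memory acts on scalar or vector sequences by $(Ab)_n=\sum_jA(n,j)b_j$ and $(wA)_j=\sum_nw_nA(n,j)$.

\subsection{Reduction to a single line of descent}

The following lemma holds for any memory.

\begin{lemma}\label{L:flow}
Let $s\in S$ and $T\in\N\cup\{\infty\}$. Below, $n$ ranges over the integers with $0\leq n\leq T$.
\begin{enumerate}
\item[(i)] If $q=\P_s(\Z_n\neq\emptyset\text{ for all }n)>0$, then there is a lineage law under which $V_n\geq\log q$ for all $n$, a.s.
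\item[(ii)] Let $b_n>0$, and suppose that under some lineage law, the event
\[
E=\{s_0=s\text{ and }V_n\geq\log b_n\text{ for all }n\}
\]
has probability at least $p>0$. Then
\[
\P_s\big(|\Z_T|\geq pb_T/2\big)\geq\Big(4+Cp^{-1}\sum_{n<T}b_n^{-1}\Big)^{-1},
\]
where $C$ depends only on $\min R$ and on a bound for the second moments. When $T=\infty$, the event on the left is to be read as $\liminf|\Z_n|/b_n\geq p/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Order the siblings and condition on survival up to generation $T$. Take the leftmost line of descent that reaches this generation, which exists also for $T=\infty$ by K\"onig's lemma. Let $\Q$ be the law of its types, extended arbitrarily after $T$. This line can start with $\s$ only if some individual has ancestral types $\s$. Hence $\Q(\s)\leq W(\s)/q$.

(ii) Let $\Q'=\Q(\cdot\mid E)$. By considering separately the cylinders that meet $E$ and those that do not, we see that
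\begin{equation}\label{E:frost}
\varphi(\s):=\Q'(\s)/W(\s)\leq1/(pb_n)\qquad\text{for all }\s=(s_0,\ldots,s_n).
\end{equation}
Let $M_n$ be the sum of $\varphi$ over the ancestral sequences of the individuals in $\Z_n$. Since $\sum_{s'}(L_{n+1}R)(s')\varphi(\s s')=\varphi(\s)$, this is a martingale with mean $1$. Individuals reproduce independently and $\varphi(\s s')\leq\varphi(\s)/\min R$, so
\[
\E_s\big((M_{n+1}-M_n)^2\big)\leq C\sum_\s W(\s)\varphi(\s)^2=C\sum_\s\Q'(\s)\varphi(\s)\leq C/(pb_n).
\]
The Paley--Zygmund inequality gives $\P_s(M_T\geq1/2)\geq1/(4\E_s(M_T^2))$. Finally, $|\Z_n|\geq pb_nM_n$ by \eqref{E:frost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TM}(i)]
If survival is possible, then $\kappa\geq0$ by Lemma \ref{L:flow}(i). Now let $t<\kappa$, and take a lineage law with $\liminf V_n/n>t$ with positive probability. By conditioning, we may assume that $s_0$ is deterministic. Replacing $s_0$ by $s$ changes $V_n$ by at most $Cd_n(0)$, which is $o(n)$ because $(D_n)$ is uniformly integrable. So for some $K<\infty$, the event
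\begin{equation}\label{E:event}
\{s_0=s\text{ and }V_n\geq tn-K\text{ for all }n\}
\end{equation}
has positive probability. When $t>0$, we apply Lemma \ref{L:flow}(ii). As $t$ may be taken arbitrarily close to $\kappa$, the claim follows.
\end{proof}

Conditioning on \eqref{E:event} and using \eqref{E:frost}, we also record the following fact.
\begin{equation}\label{E:record}
\text{If }t<\kappa,\text{ some lineage law has }s_0=s\text{ and }V_n\geq tn-K'\text{ for all }n,\text{ a.s.}
\end{equation}

\subsection{The entropy cost of collisions}

For nonnegative measures, set $\K(\eta\|\nu)=H(\eta\|\nu)-\eta\one+\nu\one$. By Taylor's formula,
\begin{equation}\label{E:taylor}
\sum_s\frac{(\eta(s)-\nu(s))^2}{2\max(\eta(s),\nu(s))}\leq\K(\eta\|\nu)\leq\sum_s\frac{(\eta(s)-\nu(s))^2}{2\min(\eta(s),\nu(s))}.
\end{equation}
We also have $\K(\eta\|\nu)\leq\sum_s(\eta(s)-\nu(s))^2/\nu(s)$, since $\log y\leq y-1$.

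\begin{lemma}\label{L:var}
The maximum in \eqref{E:gamma} is attained at a unique $\rho$, which has full support. Define
\[
x(s)=\frac{\rho(s)}{(\rho R)(s)},\qquad N(s,s')=R(s,s')x(s'),\qquad f=N\one-\one.
\]
Then $\rho N=\rho$, $\rho f=0$, $f=\gamma+\log x$ and $f\neq0$. Moreover, for all probability measures $\eta$ and $L$ on $S$,
\begin{equation}\label{E:id}
-H(\eta\|LR)=\gamma+Lf-\eta f-\K(\eta\|LN).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho$ be a maximizer. It is interior, because $\eta R$ stays away from $0$ and the entropy has infinite slope at the boundary. Plainly $\rho N=\rho$, and hence $\rho f=0$. The gradient of $\eta\mapsto-H(\eta\|\eta R)$ at $\rho$ is $f-\log x$, which must therefore be constant. Integration against $\rho$ shows that the constant is $\gamma$. If $f$ were $0$, then $x$ would be constant with $Rx=\one$, and the row sums of $R$ would be equal.

Next, $H(\eta\|LR)=H(\eta\|LN)+\eta\log x$ and $LN\one=1+Lf$, which gives \eqref{E:id}. Taking $L=\eta$ there, we see that any maximizer solves $\eta N=\eta$. It is thus equal to $\rho$, by the Perron--Frobenius theorem.
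\end{proof}

The entries of $LN$ are bounded away from $0$ and $\infty$, so
\begin{equation}\label{E:quad}
c|\eta-LN|^2\leq\K(\eta\|LN)\leq C|\eta-LN|^2.
\end{equation}
Given a lineage law, we define the \emph{cost} of step $m\geq1$ as $\Delta_m=\EE\,\K(\eta_m\|L_mN)$, and we agree that $\Delta_0=1$. This sequence is bounded, and \eqref{E:id} yields
\begin{equation}\label{E:incr}
\EE(V_m-V_{m-1})=-\EE H(\eta_m\|L_mR)=\gamma+\EE\big(L_mf-f(s_m)\big)-\Delta_m.
\end{equation}

A lineage would pay nothing if it could choose $\eta_m=L_mN$. But this measure has mass $1+L_mf$, so the lineage would have to keep $L_mf$ equal to $0$. We now show that collisions prevent this, however the lineage adapts to its own past.

The space $\mathcal H=\{g\in\R^S:\rho g=0\}$ contains $f$ and is stable under $N$. By the Perron--Frobenius theorem, there is $\theta\in(0,1)$ such that $|N^kg|\leq C\theta^k|g|$ for all $g\in\mathcal H$ and $k\geq0$. We set
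\[
G=\sum_{k\geq0}\theta^kA^k.
\]

\begin{proposition}\label{P:key}
For every memory, every lineage law and every $n\geq1$,
\[
\alpha_n+|\EE L_n-\rho|^2\leq C\,(G\Delta)_n.
\]
\end{proposition}

\begin{proof}
For $m\geq1$, set $\xi_m=\delta_{s_m}-\eta_m$ and $e_m=\eta_m-L_mN$. Set also $\xi_0=0$, $e_0=\delta_{s_0}$ and $L_0=0$. The $\xi_m$ are martingale differences, and $\EE|e_m|^2\leq C\Delta_m$ for all $m\geq0$ by \eqref{E:quad}. Since $\delta_{s_m}=\xi_m+e_m+L_mN$, we have
\[
L=A(\xi+e)+ALN.
\]
Iterating, we obtain for $g\in\mathcal H$ that
\begin{equation}\label{E:expand}
L_ng=\sum_{k\geq0}(A^{k+1}\xi)_nN^kg+\mathcal R_n(g),\qquad\mathcal R_n(g)=\sum_{k\geq0}(A^{k+1}e)_nN^kg,
\end{equation}
where only finitely many terms are non-zero. The rows of $A^k$ have mass at most $1$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{E:rem}
\EE\,\mathcal R_n(g)^2\leq C|g|^2\sum_{k\geq0}\theta^k(A^{k+1}\Delta)_n\leq C|g|^2(G\Delta)_n.
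\end{equation}
Now $(\EE L_n-\rho)g=\EE\,\mathcal R_n(g)$ for $g\in\mathcal H$, and $(\EE L_n-\rho)\one=0$. This proves the bound for $|\EE L_n-\rho|^2$.

To bound $\alpha_n$, we introduce the deterministic vectors
\[
F(n,j)=\sum_{k\geq0}A^{k+1}(n,j)\,N^kf\in\mathcal H.
\]
Because $\eta_n$ has mass $1$, we have $L_nf=-e_n\one$. So \eqref{E:expand} with $g=f$ reads
\[
\sum_j\xi_jF(n,j)=-e_n\one-\mathcal R_n(f).
\]
The terms on the left are orthogonal in $L^2(\Q)$, whence by \eqref{E:rem},
\begin{equation}\label{E:orth}
\sum_j\EE\big((\xi_jF(n,j))^2\big)\leq C(G\Delta)_n.
\end{equation}

We next bound each term from below. Let $g\in\mathcal H$ and $j\geq1$. Since $\mathcal H$ contains no non-zero constant, $\Var_{\eta_j}(g)\geq c|g|^2\min_s\eta_j(s)$. With $b=\min N$, we further have $\min_s\eta_j(s)\geq b-|e_j|\geq b/2-|e_j|^2/(2b)$. Therefore
\[
\EE\big((\xi_jg)^2\big)=\EE\Var_{\eta_j}(g)\geq(c-C\Delta_j)|g|^2.
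\]
The inequality between the two ends also holds for $j=0$, once we take $C\geq c$. Moreover $|F(n,j)|\leq C\,G(n,j)\leq C$, and so $\sum_j\Delta_j|F(n,j)|^2\leq C(G\Delta)_n$. Together with \eqref{E:orth}, this gives
\[
\Gamma_n:=\sum_j|F(n,j)|^2\leq C(G\Delta)_n,
\]
and of course $\Gamma_0=0$.

Finally, the definition of $F$ shows that
\[
A(n,j)f=F(n,j)-\sum_iA(n,i)\,NF(i,j).
\]
We take squared norms, use Jensen's inequality and sum over $j$, to get
\[
\alpha_n|f|^2\leq2\Gamma_n+C(A\Gamma)_n\leq C(G\Delta)_n.
\]
In the last step we used $AG\leq G/\theta$. The proof is complete since $f\neq0$.
\end{proof}

\subsection{Upper bounds for the survival exponent}

For a deep memory, the terms $L_mf-f(s_m)$ in \eqref{E:incr} need not cancel in Ces\`aro mean. They do cancel in logarithmic mean.

\begin{lemma}\label{L:mean}
If the memory is regular, there is a linear functional $\langle\cdot\rangle$ on bounded real sequences such that $\langle Ab\rangle=\langle b\rangle$ and
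\[
\liminf_{n\to\infty}\frac1n\sum_{m=1}^nb_m\leq\langle b\rangle\leq\limsup_{n\to\infty}\frac1n\sum_{m=1}^nb_m.
\]
\end{lemma}

\begin{proof}
Fix a free ultrafilter on the integers. For a bounded measurable function $\phi$ on $\R_+$, let $\langle\phi\rangle$ be the limit along this ultrafilter of $(\log T)^{-1}\int_1^T\phi(t)\,\dd t/t$. We identify a sequence $b$ with the function $b(t)=b_{\lfloor t\rfloor}$.

Replacing $b(t)$ by $b(tx)$, with $0<x<1$, changes the average over $[1,T]$ by at most $2\|b\|_\infty\min(1,|\log x|/\log T)$. By dominated convergence, for any probability density $D'$ on $(0,1)$,
\begin{equation}\label{E:dil}
\Big\langle t\mapsto\int_0^1D'(x)\,b(tx)\,\dd x\Big\rangle=\langle b\rangle.
\end{equation}
With $D'\equiv1$, this says that a sequence and its Ces\`aro means have the same value under $\langle\cdot\rangle$, whence the inequalities. Next, with $n=\lfloor t\rfloor$ and densities extended by $0$,
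\[
\frac1t\sum_{m=1}^n(Ab)_m=\int_0^1D_n(xt/n)\,b(tx)\,\dd x=\int_0^1D(x)\,b(tx)\,\dd x+o(1),
\]
by regularity and the continuity of dilations in $L^1$. We conclude by \eqref{E:dil} with $D'=D$.
\end{proof}

Let $h>0$ satisfy $Rh=rh$. It is not constant, by our assumption on the row sums. Taylor's formula shows that for every probability measure $L$,
\begin{equation}\label{E:jensen}
c\Var_L(h)\leq\log(Lh)-L\log h\leq C\Var_L(h).
\end{equation}
We also note that
\begin{equation}\label{E:varh}
\Var_{L_m}(h)=\sum_{i<j}A(m,i)A(m,j)\big(h(s_i)-h(s_j)\big)^2,
\end{equation}
where the weights $A(m,i)A(m,j)$ add up to $(1-\alpha_m)/2$.

\begin{proof}[Proof of the upper bounds for $\kappa$ in Theorem \ref{TM}(ii)]
Let $t<\kappa$ and take a lineage law as in \eqref{E:record}. The sequence $b_m=\EE(V_m-V_{m-1})$ is bounded, and $\langle b\rangle\geq t$. For any function $g$ on $S$, the sequence $(\EE L_mg)$ is the image of $(\EE g(s_m))$ under $A$, so both have the same mean $\langle\cdot\rangle$. Hence \eqref{E:incr} gives $t\leq\gamma-\langle\Delta\rangle$. On the other hand, Proposition \ref{P:key} and Lemma \ref{L:mean} give
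\[
\alpha\leq C\langle G\Delta\rangle=C\langle\Delta\rangle/(1-\theta).
\]
This proves that $\kappa\leq\gamma-c\,\alpha$.

Next, Jensen's inequality yields $-H(\eta\|LR)\leq\log(LRh)-\eta\log h$. By \eqref{E:jensen} and \eqref{E:varh},
\[
b_m\leq\log r+\EE\big(L_m\log h-\log h(s_m)\big)+C(1-\alpha_m).
\]
Applying $\langle\cdot\rangle$, we obtain $\kappa\leq\log r+C(1-\alpha)$.
\end{proof}

\subsection{Lower bounds for the survival exponent}

We now use lineages that imitate their forebears through a Markov kernel. They are close relatives of the biased chain of \cite{B25}, and of the tree-indexed chains in entropy proofs of Sidorenko's inequality for trees, see \cite{KR}. Let $P$ be a stochastic matrix on $S$ with positive entries and invariant law $\mu$. Consider the lineage law for which $s_0$ has law $\mu$ and $\eta_m=L_mP$. By induction, every $s_m$ has law $\mu$.

\begin{lemma}\label{L:lln}
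If the memory is regular, then $(V_n-\EE V_n)/n\to0$ a.s.\ under this law. In particular, $\kappa\geq\liminf\EE V_n/n$.
\end{lemma}

\begin{proof}
Write $P(s,\cdot)=(1-\vartheta)\nu+\vartheta P'(s,\cdot)$, with $\vartheta\in(0,1)$, $\nu$ a probability measure and $P'$ stochastic. We build the lineage from independent variables $\omega_0=s_0,\omega_1,\omega_2,\ldots$ as follows. The variable $\omega_m$ consists of a coin, an index $J_m$ with law $A(m,\cdot)$, and a uniform variable used for sampling. With probability $1-\vartheta$, we sample $s_m$ from $\nu$. Otherwise we draw an arrow from $m$ to $J_m$, and sample $s_m$ from $P'(s_{J_m},\cdot)$.

Modifying $\omega_j$ can alter $s_m$ only if $m=j$ or the arrows lead from $m$ to $j$. This event depends only on $\omega_{j+1},\ldots,\omega_m$ and has probability $\tilde G(m,j)$, where $\tilde G=\sum_k\vartheta^kA^k$. The $m$-th term of $V_n$ is a bounded function of $(L_m,s_m)$ which is Lipschitz in $L_m$. So the $j$-th increment of the Doob martingale of $V_n$ is bounded by a constant times
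\[
c_n(j)=\sum_{m\leq n}\tilde G(m,j).
\]
As $\sum_jc_n(j)=O(n)$, the set $B_n=\{j:c_n(j)>\sqrt n\}$ has $O(\sqrt n)$ elements.

Suppose that sequences $b^{(n)}$ with values in $[0,1]$ satisfy $\sum_{j\leq n}b^{(n)}_j=o(n)$. Then the sequences $Ab^{(n)}$ have the same two properties, because
\[
\sum_{m\leq n}(Ab^{(n)})_m=n\int_0^1D_n(x)\,b^{(n)}_{\lfloor nx\rfloor}\,\dd x
\]
and $(D_n)$ is uniformly integrable. We apply this repeatedly to the indicator of $B_n$, and deduce by dominated convergence in $k$ that $\sum_{j\in B_n}c_n(j)=o(n)$. The increments indexed by $B_n$ thus contribute $o(n)$, deterministically. The others satisfy $\sum_{j\notin B_n}c_n(j)^2=O(n^{3/2})$, and we conclude by Azuma's inequality and the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of the lower bounds for $\kappa$ in Theorem \ref{TM}(ii)]
First take $P(s,\cdot)=\rho$, so that the types are i.i.d.\ with law $\rho$. By \eqref{E:quad} and $\rho N=\rho$,
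\[
\Delta_m\leq C\,\EE|L_m-\rho|^2\leq C\alpha_m.
\]
Then \eqref{E:incr} and Lemma \ref{L:lln} give $\kappa\geq\gamma-C\alpha$.

Next take $P(s,s')=R(s,s')h(s')/(rh(s))$. For a probability measure $L$ and $s'\in S$, define the probability measure $L^{s'}(s)=L(s)P(s,s')/(LP)(s')$. We have
\[
\frac{(LR)(s')}{(LP)(s')}=r\,\frac{L^{s'}h}{h(s')},\qquad\sum_{s'}(LP)(s')\,L^{s'}=L,\qquad L^{s'}\geq cL.
\]
The last property implies $\Var_{L^{s'}}(h)\geq c\Var_L(h)$. Applying \eqref{E:jensen} to each $L^{s'}$, we get
\[
-H(LP\|LR)\geq\log r+L\log h-LP\log h+c\Var_L(h).
\]
For $L=L_m$, the two linear terms cancel in expectation, since $\EE L_m=\mu=\mu P$. Moreover, given the past, $s_j$ takes each value with probability at least $\min P$. Hence $\EE\big((h(s_i)-h(s_j))^2\big)\geq c$ for $i<j$, and \eqref{E:varh} yields
\[
\EE(V_m-V_{m-1})\geq\log r+c(1-\alpha_m).
\]
Lemma \ref{L:lln} completes the proof of Theorem \ref{TM}.
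\end{proof}

\subsection{Comparison with the mean population size}

When $D\equiv1$, the survival exponent is also the actual growth rate of the population. Theorem \ref{TM} then applies to the Malthusian parameter as well. This covers every stationary memory, with no moment condition on the lag.

\begin{proposition}\label{P:shallow}
Suppose that the memory is regular with $D\equiv1$. Then
\[
\kappa=\liminf_{n\to\infty}n^{-1}\log\E_s(|\Z_n|).
\]
If $\kappa>0$, then $\log|\Z_n|=\log\E_s(|\Z_n|)+o(n)$ with positive $\P_s$-probability.
\end{proposition}

\begin{proof}
If $s_0=s$, then $\EE\,\e^{V_n}\leq\E_s(|\Z_n|)$. So \eqref{E:record} shows that $\kappa$ is at most the lower limit.

Since $D_n\to1$ in $L^1$, there is a positive sequence $o_n$ decreasing to $0$ such that for $k\leq n$,
\[
\sum_{k<m\leq n}\sum_{j\leq k}A(m,j)=\sum_{j\leq k}d_n(j)-k\leq n\,o_n.
\]
Set $n_0=0$, $n_1=1$ and $n_{i+1}=n_i+\lceil n_i\sqrt{o_{n_i}}\,\rceil$. Then $n_{i+1}/n_i\to1$ and $n_{i+1}o_{n_{i+1}}=o(n_{i+1}-n_i)$. Let $W_i$ be the product of $(L_mR)(s_m)$ over the block $n_i<m\leq n_{i+1}$, computed after replacing $s_0,\ldots,s_{n_i}$ by $s$. It depends only on the types in the block, and uniformly in the types,
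\[
\log W(s_0,\ldots,s_{n_i})=\sum_{l<i}\log W_l+o(n_i).
\]
Take $s_0=s$ and independent blocks with laws proportional to $W_i$. Then $V_{n_i}=\log\E_s(|\Z_{n_i}|)+o(n_i)$ uniformly. The increments of $V_n$ are bounded below and those of $\log\E_s(|\Z_n|)$ are bounded above, so $V_n\geq\log\E_s(|\Z_n|)-o(n)$ uniformly. This proves the formula for $\kappa$ and, by Lemma \ref{L:flow}(ii), the lower bound for $|\Z_n|$. The upper bound follows from Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

\begin{remark}\label{R:rank}
The condition $D\equiv1$ cannot be dropped. Take the model of \cite{B26}, with uniform memory and $R=\m\sigma$, where $\m$ is a positive function and $\sigma$ a probability measure. With $y=\sigma x$, Lemma \ref{L:var} gives $\log x=y\m-1-\gamma$, then $\rho(s)\propto\sigma(s)\e^{ym(s)}$ and $y\,\rho\m=1$. So $y$ is the critical point of the strictly convex function $z\mapsto\log\sigma(\e^{z\m})-\log z$, and
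\[
\e^\kappa=\e^\gamma=\min_{z>0}\frac{\sigma(\e^{z\m})}{\e z}.
\]
The mean size grows like $M^n$ up to a power of $n$, where $1/M=\int_0^\infty\dd z/\sigma(\e^{z\m})$; see \cite{B26}. By strict convexity, $\sigma(\e^{z\m})>y\e^{\gamma+z/y}$ for $z\neq y$. Hence $M>\e^\gamma$.
\end{remark}

\begin{remark}
Theorem \ref{TM} fails in both directions without regularity, even when $\alpha_n\equiv1$. Take $S=\{1,2\}$ and $R=\m\sigma$, with $\sigma=(1/2,1/2)$, $m(1)=3/2$ and $m(2)=3/4$. Then $r=9/8$.

If $A(n,\lfloor\log_{10}n\rfloor)=1$, memory kills the population. Indeed, the mean number of individuals at generation $10^{k+1}-1$ with $s_k=2$ is at most $((3/2)(3/4)^9)^{10^k}$, which is summable in $k$. So a.s., every infinite line of descent has $s_k=1$ for all large $k$. But for each $K$, the mean number of individuals at generation $n$ with $s_K=\cdots=s_n=1$ is $O((3/4)^n)$.

If instead $A(n,k\lfloor(n-1)/k\rfloor)=1$, the generations that are multiples of $k$ form a branching process with Perron eigenvalue $\sigma(\m^k)$. For large $k$, its growth rate per generation approaches $\log(3/2)>\gamma$. Here $D_n$ converges weakly, but not in $L^1$.
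\end{remark}

\section{Some applications to the critical regime}

All regular memories with $\alpha=0$ become critical at $\gamma=0$. To see how they differ there, we consider for $0<a\leq1$ the fading memory
\begin{equation}\label{E:fade}
L_{n+1}=(1-\epsilon_n)L_n+\epsilon_n\delta_{s_n},\qquad\epsilon_n=(n+1)^{-a},
\end{equation}
that is $A(n,j)=\epsilon_j\prod_{j<i<n}(1-\epsilon_i)$. Memories of this kind are familiar from random walks with relocations \cite{MU}. At time $n$, this one spans about $n^a$ generations, and $a=1$ is the uniform memory. We have
\begin{equation}\label{E:alphafade}
\epsilon_{n-1}/2\leq\alpha_n\leq\epsilon_{n-1}.
\end{equation}
The upper bound holds because $A(n,j)$ is non-decreasing in $j<n$, and the lower bound follows by induction from $\alpha_{n+1}=(1-\epsilon_n)^2\alpha_n+\epsilon_n^2$. For $a<1$, $D_n\to1$ pointwise on $(0,1)$. So these memories are all regular, with $\kappa=\gamma$. Their natural clock is
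\[
u_n=\epsilon_1+\cdots+\epsilon_n\sim\begin{cases}n^{1-a}/(1-a)&\text{if }a<1,\\ \log n&\text{if }a=1.\end{cases}
\]

Let $v>0$ satisfy $Nv=v$. It is not constant since $f\neq0$, and we set
\begin{equation}\label{E:chi}
\chi=1-\frac{(\rho v)^2}{\rho(v^2)}\in(0,1).
\end{equation}
In the rank-one case of Remark \ref{R:rank}, one can take $v=\m$.

We assume from now on that $\gamma=0$. For $\beta>0$, we write $\P^\beta_s$ for the law of the population in which each child is killed at birth, independently, with probability $1-\e^{-\beta}$. This replaces $R$ by $\e^{-\beta}R$ and $\gamma$ by $-\beta$, and leaves $\rho$, $N$ and $f$ unchanged. By Theorem \ref{TM}, extinction is then certain.

\begin{theorem}\label{TC}
Assume \eqref{E:fade} and $\gamma=0$, and let $s\in S$.
\begin{enumerate}
\item[(i)] If $a<2/3$, then the population dies out $\P_s$-a.s.
\item[(ii)] If $a>2/3$, then it survives with positive $\P_s$-probability. Further, for $t>0$, let $T=T(t,\beta)$ be the first generation with $u_T\geq t/\sqrt\beta$. If $t<\pi\sqrt{2\chi}$, then for some $c>0$,
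\begin{equation}\label{E:low}
\liminf_{\beta\to0+}\P^\beta_s\big(|\Z_T|\geq\e^{c\beta T}\big)>0,
\end{equation}
whereas if $t>\pi\sqrt{2\chi}$, then
\begin{equation}\label{E:up}
\limsup_{\beta\to0+}\sqrt\beta\,\log\P^\beta_s(\Z_T\neq\emptyset)<0.
\end{equation}
\end{enumerate}
\end{theorem}

In particular, if $a>2/3$ and there are $\lceil1/\beta\rceil$ independent ancestors, then the extinction time $\zeta$ satisfies $\sqrt\beta\,u_\zeta\to\pi\sqrt{2\chi}$ in probability. For $a=1$ this is \eqref{E:introcrit}.

The following heuristic may guide the reader. Suppose that $L_nf$ follows a small and slowly varying profile $\phi(u_n)$. Then $V_n$ increases at the rate
\[
-\phi'-\frac{\phi^2}{2\chi}-\beta,
\]
minus a collision cost of order $\epsilon_n$. So a lineage can live off a decreasing profile. When $\beta=0$, this earns an amount of order $u_n^{-2}$ per generation, which beats $\epsilon_n$ precisely when $a>2/3$. When $\beta>0$, the solution of the corresponding Riccati equation runs from $+\infty$ to $-\infty$ in time $\pi\sqrt{2\chi/\beta}$.

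In the proofs, constants may depend on $a$ and $t$, but never on $\beta$. For a lineage law, we set $\ell_m=\EE L_m-\rho$. By \eqref{E:fade},
\begin{equation}\label{E:tele}
L_m-\delta_{s_m}=(L_m-L_{m+1})/\epsilon_m.
\end{equation}
For weights $w_m=\epsilon_mY_m$ and any $T\geq1$, a summation by parts in \eqref{E:incr} thus gives
\begin{equation}\label{E:abel}
\begin{split}
\sum_{m=1}^Tw_m\EE(V_m-V_{m-1})={}&-\sum_{m=1}^Tw_m(\beta+\Delta_m)+\sum_{m=1}^T(Y_m-Y_{m-1})\,\ell_mf\\
&+Y_0\,\ell_1f-Y_T\,\ell_{T+1}f.
\end{split}
\end{equation}
If $V_n\geq\log q$ for $n\leq T$, where $q\leq1$, and the weights are nonnegative and non-increasing, then a second summation by parts shows that the left-hand side is at least $w_1\log q$.

\subsection{Extinction of critical populations}

\begin{proof}[Proof of Theorem \ref{TC}(i)]
We first check that the columns of $G$ have bounded sums. Fix $j$, and let $\tau$ be a random integer with
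\[
\operatorname{Prob}(\tau=m)=\epsilon_m\prod_{j<i<m}(1-\epsilon_i),\qquad m>j.
\]
The series $\Sigma_j=\sum_{m>j}\prod_{j<i<m}(1-\epsilon_i)$ converges, and it is the mean of both $\tau-j$ and $1/\epsilon_\tau$. By concavity, $\Sigma_j\leq1/\epsilon_j+a(j+1)^{a-1}\Sigma_j$. Hence
\[
\sum_mA(m,j)=\epsilon_j\Sigma_j\leq\frac1{1-a(j+1)^{a-1}}.
\]
This is always at most $1/(1-a)$, and it is at most $\theta^{-1/2}$ for $j$ larger than or equal to some $J$. So the bounded sequence $b_j=(1-a)^{-(J-j)^+}\geq1$ satisfies $bA\leq\theta^{-1/2}b$, and it follows that $\sum_mG(m,j)\leq C$.

Suppose now that the population survives with probability $q>0$, and take the lineage law of Lemma \ref{L:flow}(i). For $n\geq1$, set $w_m=\e^{-m/n}$ and $\mathcal E=\sum_{m\geq0}w_m\Delta_m<\infty$. As $w$ decreases and $G$ is lower triangular, $wG\leq Cw$. Proposition \ref{P:key} therefore gives
\begin{equation}\label{E:both}
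\sum_{m\geq1}w_m\big(\alpha_m+|\ell_m|^2\big)\leq C\mathcal E.
\end{equation}
By \eqref{E:alphafade}, this implies $\mathcal E\geq cn^{1-a}$.

On the other hand, $Y_m=w_m/\epsilon_m$ satisfies $|Y_m-Y_{m-1}|\leq Cw_m(m^{a-1}+m^a/n)$. We let $T\to\infty$ in \eqref{E:abel} with $\beta=0$, and use the Cauchy--Schwarz inequality and \eqref{E:both}, to get
\[
\mathcal E\leq C+|\log q|+C\sqrt{\mathcal E}\,\Big(\sum_{m\geq1}w_m\big(m^{2a-2}+m^{2a}/n^2\big)\Big)^{1/2}.
\]
Since $a<2/3$, the last sum is $o(n^{1-a})$ as $n\to\infty$. Thus $\mathcal E=o(n^{1-a})$, a contradiction.
\end{proof}

\subsection{Upper bound for the lifetime}

The constant $\chi$ enters through the function
\begin{equation}\label{E:g}
g=\frac{\rho v}{\rho(v^2)}\,v-\one,
\end{equation}
which satisfies
\[
g-Ng=f,\qquad\rho(gv)=0,\qquad\rho(g^2)=-\rho g=\chi.
\]

\begin{proof}[Proof of \eqref{E:up}]
Write $U=u_T\sim t/\sqrt\beta$ and $q=\P_s^\beta(\Z_T\neq\emptyset)$. We suppose that $\log q=o(U)$ along a sequence $\beta\to0$, and we show that $t^2\leq2\pi^2\chi$. We work with the lineage law of Lemma \ref{L:flow}(i), and all sums are over $1\leq m\leq T$.

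We start with a rough estimate. Taking $Y\equiv1$ in \eqref{E:abel} gives $\sum\epsilon_m\Delta_m\leq C+|\log q|=o(U)$. Moreover,
\[
(\epsilon A)_j=\epsilon_j\sum_{i>j}\epsilon_i\prod_{j<l<i}(1-\epsilon_l)\leq\epsilon_j,
\]
so Proposition \ref{P:key} yields $\sum\epsilon_m|\ell_m|^2=o(U)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{E:rough}
\sum\epsilon_m\big(|\ell_m|+\sqrt{\Delta_m}\big)=o(U).
\end{equation}

We now take $Y_m=\sin^2(\pi u_m/U)$, so that $Y_0=Y_T=0$, and we denote the left-hand side of \eqref{E:abel} by $I$. Because $m\epsilon_m/u_m\to1-a$ and $a>2(1-a)$, the sequence $\epsilon_mu_m^2$ decreases from some rank $m_0$ on. The function $u\mapsto\sin(\pi u/U)/u$ decreases on $(0,U]$. So $w_m=\epsilon_mY_m$ is non-increasing for $m_0\leq m\leq T$, and it is $O(U^{-2})$ for $m\leq m_0$. Since $\EE V_m$ is bounded for $m\leq m_0$, we get
\begin{equation}\label{E:Ilow}
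I=\sum_{m<T}(w_m-w_{m+1})\,\EE V_m\geq-C(1+|\log q|)\,U^{-2}=o(1/U).
\end{equation}

To bound $I$ from above, let $B_m=(2\pi/U)\sin(\pi u_m/U)\cos(\pi u_m/U)$. Then $B_0=B_T=0$ and
\[
|Y_m-Y_{m-1}-\epsilon_mB_m|\leq C\epsilon_m^2U^{-2},\qquad|B_m-B_{m-1}|\leq C\epsilon_mU^{-2}.
\]
Recall that $e_m=\eta_m-L_mN$. From $g-Ng=f$ and \eqref{E:tele}, we have
\[
\epsilon_m\,\ell_mf=\epsilon_m\,\EE(e_mg)-(\ell_{m+1}-\ell_m)g.
\]
We insert this in \eqref{E:abel} and sum by parts once more. As the series $\sum\epsilon_m^2$ converges,
\[
I=\sum\epsilon_m\big(B_m\EE(e_mg)-Y_m\Delta_m-\beta Y_m\big)+\sum(B_m-B_{m-1})\,\ell_mg+O(U^{-2}).
\]
The second sum is $o(1/U)$ by \eqref{E:rough}.

For the first sum, the lower bound in \eqref{E:taylor} and the Cauchy--Schwarz inequality give $(\EE(e_mg))^2\leq2\chi_m\Delta_m$, where
\[
\chi_m=\EE\sum_{s'}\max\big(\eta_m(s'),(L_mN)(s')\big)\,g(s')^2\leq\chi+C\big(|\ell_m|+\sqrt{\Delta_m}\big).
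\]
Maximizing over the value of $\Delta_m$, we find
\[
B_m\EE(e_mg)-Y_m\Delta_m\leq2\pi^2U^{-2}\chi_m\cos^2(\pi u_m/U).
\]
Using \eqref{E:rough} again and the convergence of Riemann sums, we arrive at
\[
I\leq\big(\pi^2\chi-t^2/2+o(1)\big)/U.
\]
Comparison with \eqref{E:Ilow} shows that $t^2\leq2\pi^2\chi$.
\end{proof}

\subsection{Lower bound for the lifetime}

It remains to prove \eqref{E:low}. This will also establish survival under $\P_s$, since killing only removes individuals and $T\to\infty$ as $\beta\to0$.

We first choose the direction in which to perturb $\rho$. As $\rho(gv)=0$, there is a row vector $\omega$ with
\[
(\omega-\omega N)(s')=\rho(s')g(s')/\chi,\qquad s'\in S.
\]
Adding a multiple of $\rho$, we may assume that $\omega\one=0$. Summation over $s'$ then gives $\omega f=1$.

\begin{proof}[Proof of \eqref{E:low}]
Pick $t'$ with $t<t'<\pi\sqrt{2\chi}$, then $k$ with $t'^2/\pi<k<2\pi\chi$, and set $U=t'/\sqrt\beta$. Let $b$ be a large constant, to be fixed below. For small $\beta$ we have $u_T\leq U-2b$. On $[0,U-2b]$, we define
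\[
\phi(u)=\frac kU\cot\frac{\pi(u+b)}U,\qquad\psi=-\phi'=\frac\pi k\phi^2+\frac{\pi k}{U^2}.
\]
By the choice of $k$, there is $c_0>0$, independent of $b$ and $\beta$, such that
\begin{equation}\label{E:ricc}
\beta+\frac{\phi^2}{2\chi}\leq(1-c_0)\,\psi.
\end{equation}
With constants that do not depend on $b$, we also have
\[
\frac k{\pi(u+b)^2}\leq\psi(u)\leq\frac C{b^2},\qquad|\phi|\leq C\sqrt\psi,\qquad|\psi'|\leq\frac Cb\,\psi.
\]
Set $\phi_m=\phi(u_{m-1})$ and $\psi_m=(\phi_m-\phi_{m+1})/\epsilon_m$, so that $\psi_m=(1+O(1/b))\,\psi(u_{m-1})$.

We let the types $s_0,\ldots,s_T$ be independent, with laws
\[
\rho_0=\rho+\phi_1\omega,\qquad\rho_m=\rho+(\phi_m-\psi_m)\,\omega\quad\text{for }m\geq1.
\]
For large $b$, these are probability measures with $\rho_m\geq\rho/2$. By \eqref{E:fade} and induction, $\EE L_m=\rho+\phi_m\omega$ for $m\leq T+1$. Since $\log x=f$, for the matrix $\e^{-\beta}R$ we have
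\begin{equation}\label{E:dec}
V_n=-\beta n+\sum_{m=1}^n\big(L_mf-f(s_m)\big)+\sum_{m=1}^nX_m,
\end{equation}
where
\[
X_m=\log\frac{(L_mN)(s_m)}{\rho_m(s_m)}-L_mf.
\]

Write $\K_m=\K(\rho_m\|L_mN)$. Given the past, $X_m$ has mean $-\K_m$. As $L_mf=(L_mN-\rho_m)\one$, we also have $|X_m|\leq C\sqrt{\K_m}$ by \eqref{E:quad}. Hoeffding's lemma then shows that
\[
\exp\Big(-b^{-1}\sum_{m\leq n}\big(X_m+(1+C/b)\,\K_m\big)\Big)
\]
is a supermartingale. Consider, for $K>0$, the event $\Omega_K$ that
\begin{align}
&\sum_{m\leq n}X_m\geq-(1+C/b)\sum_{m\leq n}\K_m-K&&\text{for all }n\leq T,\label{E:O1}\\
&|L_m-\EE L_m|\leq K\sqrt{\epsilon_m}\,\log(m+1)&&\text{for all }1\leq m\leq T+1.\label{E:O2}
\end{align}
By the maximal inequality for \eqref{E:O1}, and by Hoeffding's inequality with \eqref{E:alphafade} for \eqref{E:O2}, the probability of $\Omega_K$ tends to $1$ as $K\to\infty$, uniformly in $\beta$. Given $b$, we can thus fix $K$ such that $\Omega_K\cap\{s_0=s\}$ has probability at least $\rho(s)/4$. We now bound \eqref{E:dec} on this event.

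The first sum in \eqref{E:dec} has mean $\sum_{m\leq n}\psi_m$, because $\omega f=1$. By \eqref{E:tele}, it equals
\[
\frac{L_1f}{\epsilon_1}+\sum_{m=2}^n\Big(\frac1{\epsilon_m}-\frac1{\epsilon_{m-1}}\Big)L_mf-\frac{L_{n+1}f}{\epsilon_n}.
\]
So by \eqref{E:O2}, it differs from its mean by at most $CKn^{a/2}\log(n+1)$.

Next, $a>2/3$ ensures that $\sqrt{\epsilon_m}\log m=o(1/u_m)$. Hence there is $m_1$, depending on $b$ and $K$ but not on $\beta$, such that $|L_m-\EE L_m|\leq\sqrt{\psi_m}/b$ for $m_1\leq m\leq T$. For such $m$, both $\rho_m$ and $L_mN$ are within $O(1/b)$ of $\rho$, and
\[
(\rho_m-L_mN)(s')=\phi_m\,\rho(s')g(s')/\chi+O\big(\sqrt{\psi_m}/b\big).
\]
From \eqref{E:taylor} and $\rho(g^2)=\chi$, we deduce that
\[
\K_m\leq\frac{\phi_m^2}{2\chi}+\frac Cb\,\psi_m,
\]
with $C$ independent of $b$ and $K$. In view of \eqref{E:ricc}, we may now fix $b$ so large that
\[
-\beta+\psi_m-(1+C/b)\,\K_m\geq c_0\psi_m/2\qquad\text{for }m_1\leq m\leq T.
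\]
The $\K_m$ with $m<m_1$ are bounded. Since $\psi_m\geq c/(1+u_m)^2$, we conclude from \eqref{E:dec} and \eqref{E:O1} that for all $n\leq T$,
\[
V_n\geq\frac{c\,n}{(1+u_n)^2}-C\big(1+n^{a/2}\log(n+1)\big)\geq\frac{c'n}{(1+u_n)^2}-C'.
\]
The last inequality uses $a>2/3$ once more.

Let $b_n$ be the exponential of the right-hand side. Then $\sum_n1/b_n<\infty$, and this sequence does not depend on $\beta$. Killing does not increase the second moments, so Lemma \ref{L:flow}(ii) shows that $|\Z_T|\geq\rho(s)b_T/8$ with a probability which stays bounded away from $0$. Since $u_T^2\sim t^2/\beta$ and $\beta T\to\infty$, this is \eqref{E:low}.
\end{proof}

\begin{remark}
Our arguments leave three questions open. The first is the case $a=2/3$, where the gain, the collision cost and the fluctuations of $V_n$ are all of order $n^{1/3}$. The second is whether the growth estimates stated with positive probability hold almost surely on survival. The third is the extension to matrices $R$ with vanishing entries.
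\end{remark}

\end{document}
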